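\documentclass[leqno,11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Prob}[Thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\RR}{\mathcal R}
\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Sl}{\mathbb S_\lambda}
\newcommand{\End}{\mathcal E\!nd}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
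\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{The cohomology of Schur functors of a general stable bundle on a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,H)$ be a smooth complex polarized surface and let $E$ be a general stable bundle on $X$ of rank $r\geq 2$ with given determinant. Let $\Sl$ be a Schur functor other than a power of the determinant. We prove that if $c_2(E)$ is sufficiently large, then every twist $\Sl E(mH)$ has at most one nonzero cohomology group. This computes the cohomology of the symmetric, exterior and tensor powers of $E$ and of its endomorphism bundle. Along the way, we prove a theorem of Alexander--Hirschowitz type for projective bundles over surfaces, in which only the degree along the base is required to be large. The proof degenerates $E$ by means of the principal $\SL_2$ in $\SL_r$.
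\end{abstract}

\maketitle

\section{Introduction}

The first question of Brill--Noether theory on a surface asks for the cohomology of a general stable bundle $E$. The simplest possible answer is that at most one cohomology group is nonzero, a property known as \emph{weak Brill--Noether}. G\"ottsche and Hirschowitz proved it on $\PP^2$ in rank at least two \cite{GH}. On other surfaces it can fail, but for fixed rank it holds once the discriminant is large (see \cite{CH} and the survey \cite{CHN}).

Many geometric properties of $E$ depend on the bundles associated with it. Symmetric powers govern the divisors on $\PP(E)$, exterior powers govern the Grassmann bundles of $E$, and twists of $\End\,E$ govern Higgs fields. Apart from trivial cases, these bundles are very special in their own moduli spaces, so weak Brill--Noether does not apply to them. Coskun, Huizenga and Kopper computed the cohomology of $E\otimes E'$ for two general stable bundles on $\PP^2$ \cite{CHK}, where $E$ and $E'$ vary independently. We know of no earlier result, on any surface, that covers all Schur functors of one general bundle of large discriminant. In this paper, we solve this problem on every surface.

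\subsection*{Weak Brill--Noether for Schur functors}
Let $X$ be a smooth connected complex projective surface and let $H$ be an ample divisor. We write $\mathcal F(m)$ for $\mathcal F\otimes\OO_X(mH)$. Let $M_H(r,D,c)$ be the moduli space of Gieseker semistable sheaves of rank $r$, determinant $D\in\Pic(X)$ and second Chern class $c$. It is irreducible for $c\gg0$. Our main result is the following.

\begin{Thm}\label{thm:main}
Fix $r\geq2$, line bundles $D$ and $L$ on $X$, and a partition $\lambda=(\lambda_1\geq\dots\geq\lambda_r\geq0)$ with $\lambda_1>\lambda_r$. There is an integer $c_0$ with the following property. If $c\geq c_0$ and $E\in M_H(r,D,c)$ is general, then for every $m\in\Z$ the bundle $\Sl E\otimes L(m)$ has at most one nonzero cohomology group. Writing $\chi$ for its Euler characteristic, this group is
\begin{enumerate}
\item $H^0$ if $\chi>0$ and $m>0$;
\item $H^1$ if $\chi<0$;
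\item $H^2$ if $\chi>0$ and $m<0$.
\end{enumerate}
\end{Thm}

When $\lambda_1=\lambda_r$, the bundle $\Sl E$ is a power of $D$ and does not depend on $E$. Any finite set of pairs $(\lambda,L)$ can be treated simultaneously.

\begin{Rem}
By Riemann--Roch and the splitting principle,
\begin{equation}\label{eq:chi}
\chi(\Sl E\otimes L(m))=\dim(\Sl\C^r)\Big(\chi(\OO_X)+\tfrac12\,\nu\cdot(\nu-K_X)-\gamma_\lambda\Delta\Big),
\end{equation}
where
\[
\nu=L+mH+\frac{|\lambda|}{r}D,\qquad
\Delta=\frac1r\Big(c-\frac{r-1}{2r}D^2\Big),\qquad
\gamma_\lambda=\frac{r\sum_i\lambda_i(\lambda_i+r+1-2i)-|\lambda|^2}{r^2-1}.
\]
Thus Theorem \ref{thm:main} gives the dimension of every cohomology group. Its main content lies in the twists for which $\chi$ is close to zero, where $|m|$ has order $\sqrt c$.
\end{Rem}

\begin{Ex}\label{ex:small}
A lower bound on $c$ is needed even on $\PP^2$. Let $E$ be a stable bundle of rank two with $c_1=2$ and $c_2=3$. By \eqref{eq:chi},
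\[
\chi(\Sym^2E(-1))=1,\qquad \chi(\Sym^4E(-2))=-10.
\]
The first bundle has no $H^2$ by semistability, so it has a nonzero section. The square of this section is a nonzero section of the second bundle. Hence $\Sym^4E(-2)$ has both $H^0\neq0$ and $H^1\neq0$.
\end{Ex}

\subsection*{Tensor powers and Higgs fields}
The tensor powers of $E$ are direct sums of Schur functors, so Theorem \ref{thm:main} computes their cohomology as well. The value of $\gamma_\lambda$ is $2(r+2)/(r+1)$ for $\Sym^2$ and $2(r-2)/(r-1)$ for $\bigwedge^2$. Consequently, $E\otimes E(m)$ has two nonzero cohomology groups for a range of $m$ whose length has order $\sqrt c$. Taking $\lambda=(2,1,\dots,1,0)$ and $L=D^{-1}$, we obtain the number of traceless Higgs fields.

\begin{Cor}
If $c\gg0$ and $E\in M_H(r,D,c)$ is general, then for all $m\geq0$,
\[
h^0(X,\End_0E(m))=\max\big\{0,\ (r^2-1)\chi(\OO_X(m))-2r^2\Delta\big\}.
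\]
\end{Cor}

\subsection*{Multiple points on projective bundles}
Alexander and Hirschowitz proved that general points of bounded multiplicity impose the expected number of conditions on large powers of an ample line bundle \cite{AH}. We deduce Theorem \ref{thm:main} from a version of their theorem for Schur functors (Theorem \ref{thm:interp}). For symmetric powers it has the following consequence, in which the degree on the fibers stays fixed.

\begin{Thm}\label{thm:proj}
Let $F$ be any vector bundle of rank $r\geq2$ on $X$ and let $\pi\colon\PP(F)\to X$ be its projectivization. Fix $n\geq1$ and $1\leq k\leq n+1$. There is an integer $m_1$ such that, for all $m\geq m_1$ and all $N\geq0$, the sections of $\OO_{\PP(F)}(n)\otimes\pi^*\OO_X(m)$ vanishing to order at least $k$ at $N$ general points form a space of dimension
\[
\max\Big\{0,\ h^0(X,\Sym^nF(m))-N\binom{k+r}{r+1}\Big\}.
\]
\end{Thm}

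The analogous statement over a curve is false. On $\PP^1\times\PP^1$, no curve of bidegree $(2d,2)$ is expected to be singular at $2d+1$ general points, but the double of the curve of bidegree $(d,1)$ through these points is such a curve.

\subsection*{The strategy}
The usual proof of weak Brill--Noether for large $c_2$ makes general elementary modifications at points. Each modification raises $c_2$ by one and imposes one linear condition on sections, and general conditions of this kind are automatically independent. For $\Sl E$, a modification imposes many conditions at once, including conditions on derivatives, and their independence has to be proved.

We modify a fixed bundle $F$ at $N$ points by means of the principal $\SL_2\subset\SL_r$ \cite{Ko}, and we smooth the result to a stable bundle $E$. The bundle $\Sl E$ then specializes to a subsheaf of $\Sl F$ that is locally a direct sum of powers of the maximal ideal. Because the $\SL_2$ is principal, the highest power occurs exactly once.

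We study this subsheaf by moving the points onto a curve $C\subset X$. On $C$ the conditions are independent up to an error bounded independently of $N$. The unique highest power allows us to split a single linear condition off any point, and boundedly many such conditions absorb the error.

The specialization to $C$ is Hirschowitz's Horace method \cite{Hi}. The splitting is a vector-valued case of the differential Horace lemma of \cite{AH}, and the idea of trading multiple points for simple ones also comes from that paper. The smoothing argument is of the standard kind going back to Taubes and Artamkin \cite{Ta,Ar}. The principal $\SL_2$ was used to construct stable principal bundles by Balaji \cite{Ba}.

\subsection*{Further directions}
We do not compute $c_0$, and we do not classify the exceptions below it. The bound that our proof gives depends on $\lambda$.

\begin{Prob}
Classify the exceptions to Theorem \ref{thm:main} for small $c$ on $\PP^2$ and on K3 surfaces of Picard rank one.
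\end{Prob}

\begin{Prob}
Can $c_0$ be chosen independently of $\lambda$ if $E$ is very general?
\end{Prob}

\subsection*{Organization of the paper}
In Section \ref{sec:background}, we recall what we need about moduli spaces and state the interpolation theorem. In Section \ref{sec:curve}, we bound the instability of general modifications on a curve. We set up the Horace method in Section \ref{sec:horace} and prove the interpolation theorem in Section \ref{sec:interp}. In Section \ref{sec:degeneration}, we construct the degeneration. In Section \ref{sec:proofs}, we deduce Theorems \ref{thm:main} and \ref{thm:proj}.

\section{Background and notation}\label{sec:background}

In this section, we record the structure of the moduli space for large $c_2$ and define the linear conditions studied in the paper. Our reference for stability is \cite{HL}.

\subsection{Moduli spaces with large second Chern class}

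\begin{Thm}[\cite{GL,OG}; see also {\cite[Chapters 5 and 9]{HL}}]\label{thm:moduli}
Fix $r\geq2$ and $D\in\Pic(X)$. For $c\gg0$, the space $M_H(r,D,c)$ is nonempty and irreducible, and its general point is a $\mu_H$-stable vector bundle $F$ with $H^2(X,\End_0F)=0$.
\end{Thm}

\subsection{Framed points}
Let $\lambda$ be as in Theorem \ref{thm:main}, and put $W=\Sl\C^r$ and $w=\dim W$. Fix a basis $e_1,\dots,e_w$ of $W$ and integers
\begin{equation}\label{eq:d}
k=d_1>d_2\geq\dots\geq d_w\geq0.
\end{equation}
Let $F$ be a vector bundle of rank $r$ on $X$, let $L$ be a line bundle, and set $V=\Sl F\otimes L$.

A \emph{framed point} is a point $p\in X$ together with an isomorphism $f\colon(\OO_X/\mm_p^k)^r\to F/\mm_p^kF$. The framed points form an irreducible variety, and so do those lying on a given irreducible curve. Lift $f$ to a local trivialization of $F$ and trivialize $L$. A local section of $V$ can then be written $s=\sum_as_ae_a$.

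\begin{Def}
The \emph{full condition} at $(p,f)$ requires $s_a\in\mm_p^{d_a}$ for all $a$. The \emph{simple condition} at $(p,f)$ requires $s_1(p)=0$.
\end{Def}

These conditions do not depend on the auxiliary choices. They define subsheaves of $V$ of colength $\ell=\sum_a\binom{d_a+1}{2}$ and $1$, respectively, and the full condition implies the simple one.

\begin{Lem}\label{lem:simple}
Let $Y$ be $X$ or an integral curve in $X$, and let $U\subset H^0(Y,V(m)|_Y)$ be a subspace. The simple conditions at $h$ general framed points of $Y$ cut out a subspace of $U$ of dimension $\max\{0,\dim U-h\}$.
\end{Lem}

\begin{proof}
It suffices to treat $h=1$. A nonzero section $s$ does not vanish at a general $p\in Y$. Since $W$ is irreducible, the $\GL_r$-translates of $e_1^*$ span $W^*$. Hence $s_1(p)\neq0$ for a general frame.
\end{proof}

The next three sections prove the following theorem.

\begin{Thm}\label{thm:interp}
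There is an integer $m_1$ with the following property. Let $m\geq m_1$ and $N\geq0$, and let $\VV\subset V$ be defined by the full conditions at $N$ general framed points. Then $H^2(X,\VV(m))=0$, and at most one of $H^0(X,\VV(m))$ and $H^1(X,\VV(m))$ is nonzero.
\end{Thm}

If $k=1$, the full condition is the simple one, and the theorem follows from Lemma \ref{lem:simple} and Serre vanishing. In Sections \ref{sec:horace} and \ref{sec:interp} we therefore assume $k\geq2$.

\section{General modifications on a curve}\label{sec:curve}

In this section, we show that a general modification of a Schur functor on a curve is within a bounded distance of being semistable. The bound does not depend on the number of modified points. The argument is in the spirit of the Grauert--M\"ulich theorem \cite[\S3.1]{HL}.

Let $C$ be a smooth connected projective curve of genus $g$ and let $G$ be a bundle of rank $r$ on $C$. Choose distinct points $p_1,\dots,p_N$ and submodules
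\[
W\otimes\mm_{p_i}^k\subset\Lambda_i\subset W\otimes\OO_{C,p_i}.
\]
Let $S$ be the irreducible variety of tuples $f=(f_1,\dots,f_N)$ of frames of $G$ modulo $\mm_{p_i}^k$. For $f\in S$, let $T_f\subset\Sl G$ be the subsheaf of sections whose germ at $p_i$ lies in $\Sl(f_i)\Lambda_i$ for every $i$.

\begin{Prop}\label{prop:gap}
There is a constant $A$, depending only on $C$, $G$, $\lambda$ and $k$, such that for general $f\in S$, consecutive slopes in the Harder--Narasimhan filtration of $T_f$ differ by at most $A$.
\end{Prop}

\begin{proof}
Choose a line bundle $B$ such that $\End\,G\otimes B$ is globally generated, and set
\[
A=\max\{k,\ |\lambda|\deg B\}.
\]
The ranks and degrees of the Harder--Narasimhan factors of $T_f$ are constant on a dense open set $S^\circ\subset S$. Suppose that two consecutive slopes differ by more than $A$. Let $T'_f\subset T_f$ be the corresponding step of the filtration, and let $U_f\subset\Sl G_\eta$ be its fiber at the generic point $\eta$ of $C$. This is a nonzero proper subspace over the field $\C(C)$. Comparing slopes gives
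\begin{equation}\label{eq:hom}
\operatorname{Hom}\big(T'_f,(T_{f'}/T'_{f'})\otimes J\big)=0
\end{equation}
for all $f,f'\in S^\circ$ and every line bundle $J$ of degree at most $A$.

We first show that $U_f$ is generically independent of $f$. If $f,f'\in S^\circ$ differ only in the $i$th entry, then $T_f\subset T_{f'}(kp_i)$, so \eqref{eq:hom} gives $U_f=U_{f'}$. For a general pair $(f,f')$, all the tuples $(f'_1,\dots,f'_i,f_{i+1},\dots,f_N)$ lie in $S^\circ$. After shrinking $S^\circ$, we may therefore assume that $U_f=U$ for all $f\in S^\circ$.

Next, trivialize $B$ on a nonempty open set containing all the $p_i$. A general homomorphism $u\colon G\to G\otimes B$ is invertible at each $p_i$, so it defines an automorphism $f\mapsto uf$ of $S$. Choose $f\in S^\circ$ with $uf\in S^\circ$. The map $\Sl(u)$ sends $T_f$ to $T_{uf}\otimes B^{|\lambda|}$. By \eqref{eq:hom}, we have $\Sl(u)U\subset U$.

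Let $u_1,\dots,u_n$ be a basis of $H^0(C,\End\,G\otimes B)$. The condition $\Sl(\sum z_ju_j)U\subset U$ is given by polynomials in $\C(C)[z_1,\dots,z_n]$. They vanish on a dense open subset of $\C^n$, hence they vanish identically. The $u_j$ span the endomorphisms of $G_\eta$ over $\C(C)$, so $U$ is invariant under $\GL(G_\eta)$. This contradicts the irreducibility of $\Sl G_\eta$.
\end{proof}

\begin{Cor}\label{cor:curve}
There is an integer $\alpha\geq1$, depending only on $C$, $G$, $\lambda$ and $k$, such that for general $f\in S$ and every line bundle $J$ with $\chi(T_f\otimes J)\geq\alpha$, we have $H^1(C,T_f\otimes J)=0$.
\end{Cor}

\begin{proof}
By Proposition \ref{prop:gap}, the minimal slope of $T_f\otimes J$ is at least $\alpha/w+g-1-(w-1)A$. Choose $\alpha$ so that this exceeds $2g-2$, and apply Serre duality.
\end{proof}

\section{The Horace method for framed points}\label{sec:horace}

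In this section, we describe two ways of moving framed points onto a curve. Fix a smooth connected curve $C\in|bH|$ for some $b\geq1$. Let $\alpha$ be the constant of Corollary \ref{cor:curve} for $G=F|_C$.

\subsection{Traces and residuals}
Let $\VV\subset V$ be a subsheaf of finite colength. Its \emph{trace} $\Tr\VV$ is its image in $V|_C$. Its \emph{residual} $\Res\VV\subset V$ consists of the sections $s$ with $ys\in\VV$, where $y$ is a local equation of $C$. There is an exact sequence
\begin{equation}\label{eq:horace}
0\to(\Res\VV)(m-b)\to\VV(m)\to(\Tr\VV)(m)\to0.
\end{equation}

Let $j\in\{k-1,k\}$ and $0\leq i\leq j$. At a framed point $p\in C$, the \emph{condition of type $(i,j)$} requires
\[
s_a\in\mm_p^{d_a-i}+(y^{j-i})\quad\text{for all }a,
\]
where nonpositive powers of $\mm_p$ denote the unit ideal. Type $(0,k)$ is the full condition, type $(k-1,k)$ is the simple condition, and type $(j,j)$ is vacuous. Set
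\[
\ell_i=\sum_a\max\{0,d_a-i\}.
\]
By \eqref{eq:d}, we have $\ell_0>\ell_1>\dots>\ell_{k-1}=1$. For $i<j$, a condition of type $(i,j)$ has colength $\ell_i+\dots+\ell_{j-1}$. Its trace has colength $\ell_i$, and its residual is the condition of type $(i+1,j)$. In particular, type $(0,k-1)$ has colength $\ell-1$.

\subsection{The differential lemma}
The next lemma splits a full condition into a simple condition on the trace and a condition of type $(0,k-1)$ on the residual (compare \cite{AH}).

\begin{Lem}\label{lem:diff}
Let $\VV\subset V$ have finite colength. Choose $h$ distinct framed points of $C$ outside the support of $V/\VV$. Assume that no nonzero section of $(\Tr\VV)(m)$ satisfies the simple conditions at these points. Let $\VV'\subset\Res\VV$ be defined by the conditions of type $(0,k-1)$ at the same points. Let $\VV^+\subset\VV$ be defined by the full conditions at $h$ general framed points of $X$. Then
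\[
h^0(\VV^+(m))\leq h^0(\VV'(m-b)).
\]
\end{Lem}

\begin{proof}
Let $n=h^0(\VV'(m-b))$. Impose on $\VV$ the simple conditions at $n$ general framed points outside $C$. This leaves the trace unchanged and lowers $h^0(\VV^+(m))$ by at most $n$. By Lemma \ref{lem:simple}, it also reduces $h^0(\VV'(m-b))$ to zero. We may therefore assume that $n=0$.

At each of the $h$ points, choose analytic coordinates $(x,y)$ with $C=\{y=0\}$, extend the frame to a neighborhood, and trivialize $L(m)$. Move each point to $(0,t)$. The full conditions at the moved points are linear conditions on $H^0(\VV(m))$ that depend holomorphically on $t$. By semicontinuity, it suffices to show that they have no nonzero solution for some $t$.

Suppose otherwise. Then there is a holomorphic family of solutions $s_t$ with $s_0\neq0$. Let $e\leq\infty$ be the order of vanishing in $t$ of $s_t|_C$. At any one of the $h$ points, and for $0\leq i<d_a$, the coefficient of $x^i$ in the $a$th component of $s_t$ has the form
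\begin{equation}\label{eq:coeff}
(y-t)^{d_a-i}\tau_{a,i}(t,y)
\end{equation}
with $\tau_{a,i}$ holomorphic.

Assume first that $e<k$. Taking $(a,i)=(1,0)$ in \eqref{eq:coeff} shows that the first component of $s_t$ at $(0,0)$ is divisible by $t^k$. Hence the limit of $t^{-e}s_t|_C$ is a nonzero section of $(\Tr\VV)(m)$ satisfying all $h$ simple conditions. This contradicts the hypothesis.

Thus $e\geq k$. In particular, $s_0=ys'$ for a nonzero section $s'$ of $(\Res\VV)(m-b)$. Setting $y=0$ in \eqref{eq:coeff} shows that $t^{d_a-i}\tau_{a,i}(t,0)$ is divisible by $t^k$. If $(a,i)\neq(1,0)$, then $d_a-i<k$ by \eqref{eq:d}, so $\tau_{a,i}(0,0)=0$. The coefficient of $x^i$ in $s'_a$ is then divisible by $y^{d_a-i}$. If $(a,i)=(1,0)$, this coefficient is divisible by $y^{k-1}$. Hence $s'$ is a nonzero section of $\VV'(m-b)$, contradicting $n=0$.
\end{proof}

\subsection{Configurations and moves}
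A \emph{configuration} $Z$ consists of $n(Z)$ general framed points of $X$ carrying the full condition, called \emph{free points}, and of finitely many general framed points of $C$ carrying conditions of prescribed types $(i,j)$. Vacuous conditions are discarded. Thus a configuration is specified by finitely many integers, and we take a general member of the irreducible family that they determine.

Let $\VV_Z\subset V$ be the corresponding subsheaf. Write $\deg Z$ for its colength and $t(Z)$ for the colength of its trace. Put
\[
P(m)=\chi(V(m)),\qquad Q(m)=\chi(V(m)|_C)=P(m)-P(m-b).
\]
The polynomial $P$ is quadratic and $Q$ is linear, both with positive leading coefficient. We write $h^i(Z,m)=h^i(\VV_Z(m))$ and $\chi(Z,m)=P(m)-\deg Z$.

The residual of $\VV_Z$ is the sheaf of a configuration $\Res Z$. Let $\epsilon=1/(2\ell_0)$. Since the $\ell_i$ decrease strictly,
\begin{equation}\label{eq:lengths}
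\deg Z\leq\ell\,n(Z)+k\,t(Z),\qquad t(\Res Z)\leq(1-2\epsilon)\,t(Z).
\end{equation}

\begin{Def}
The pair $(Z,m)$ is \emph{admissible} if $t(Z)\leq(1-\epsilon)Q(m)$.
\end{Def}

Set $\alpha'=\alpha+\ell_0$. Choose $m_0$ such that the following hold for all $m\geq m_0$:
\begin{gather}
H^1(X,V(m-b))=H^2(X,V(m-b))=0,\label{eq:a}\\
(1-2\epsilon)Q(m)+\alpha'\ell_0\leq(1-\epsilon)Q(m-b),\label{eq:b}\\
\epsilon\,Q(m)\geq\alpha'(\ell_0+1),\label{eq:c}\\
P(m)\geq(k+\ell)Q(m).\label{eq:e}
\end{gather}
By \eqref{eq:a}, we have $h^2(Z,m)=0$ for every $Z$ and every $m\geq m_0-b$.

Let $(Z,m)$ be admissible with $m\geq m_0$. Define integers $q$ and $h$ by
\begin{equation}\label{eq:qh}
Q(m)-t(Z)=q\ell_0+h,\qquad \alpha\leq h<\alpha'.
\end{equation}
Then $q\geq\alpha'$ by \eqref{eq:c}, and $q+h\leq Q(m)$. We pass from $(Z,m)$ to a new pair $(Z',m-b)$ in one of two ways.
\begin{enumerate}
\item A \emph{plain move} chooses $0\leq q'\leq\min\{q,n(Z)\}$, replaces $q'$ free points by points of type $(0,k)$ on $C$, and takes the residual.
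\item An \emph{exact move} is possible when $n(Z)\geq q+h$. It replaces $q$ free points by points of type $(0,k)$ on $C$, takes the residual, and then replaces $h$ further free points by points of type $(0,k-1)$ on $C$.
\end{enumerate}

\begin{Lem}\label{lem:moves}
After either move, $(Z',m-b)$ is admissible and $h^1(Z,m)\leq h^1(Z',m-b)$. After an exact move, we also have
\[
\chi(Z,m)=\chi(Z',m-b),\qquad h^0(Z,m)\leq h^0(Z',m-b).
\]
\end{Lem}

\begin{proof}
Let $Y$ be the configuration obtained by placing the $q'$ points on $C$, where $q'=q$ for an exact move. By semicontinuity, $h^i(Z,m)\leq h^i(Y,m)$. By \eqref{eq:qh}, we have $t(Y)\leq Q(m)-h$. Then \eqref{eq:lengths} gives $t(Z')\leq(1-2\epsilon)Q(m)+\alpha'\ell_0$, so $(Z',m-b)$ is admissible by \eqref{eq:b}.

General frames on $X$ restrict to general frames on $C$. Hence $(\Tr\VV_Y)(m)$ is a twist of a general modification of the kind studied in Section \ref{sec:curve}. Its Euler characteristic is at least $h\geq\alpha$, so its $H^1$ vanishes by Corollary \ref{cor:curve}. For a plain move, the claim now follows from \eqref{eq:horace}.

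For an exact move, $(\Tr\VV_Y)(m)$ has exactly $h$ independent sections. By Lemma \ref{lem:simple}, the hypothesis of Lemma \ref{lem:diff} holds for $h$ general framed points of $C$. We apply that lemma to the sheaf of $Y$ with $h$ free points removed, which has the same trace. It gives $h^0(Y,m)\leq h^0(Z',m-b)$. Moreover,
\[
\deg Z-\deg Z'=t(Z)+q\ell_0+h=Q(m),
\]
so the Euler characteristics agree. Since both values of $h^2$ are zero, the inequality for $h^1$ follows.
\end{proof}

\section{The interpolation theorem}\label{sec:interp}

In this section, we prove Theorem \ref{thm:interp}. We first treat Euler characteristics outside a fixed interval, and then reduce the remaining cases to these.

\begin{Prop}\label{prop:coarse}
There is an integer $\beta\geq1$ such that the following hold for every admissible pair $(Z,m)$ with $m\geq m_0$.
\begin{enumerate}
\item If $\chi(Z,m)\leq-\beta$, then $h^0(Z,m)=0$.
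\item If $\chi(Z,m)\geq\beta$, then $h^1(Z,m)=0$.
\end{enumerate}
\end{Prop}

\begin{proof}
Choose $\beta\geq1$ such that
\begin{align}
P(m)+\beta-kQ(m)&\geq\ell\,h^0(V(m))&&\text{for }m_0-b\leq m<m_0,\label{eq:beta1}\\
\beta&>P(m)&&\text{for }m_0-b\leq m<m_0+(k+1)b.\label{eq:beta2}
\end{align}

(1) By \eqref{eq:lengths}, an admissible pair with $\chi(Z,m)\leq-\beta$ satisfies
\begin{equation}\label{eq:free}
\ell\,n(Z)\geq P(m)+\beta-kQ(m).
\end{equation}
If $m\geq m_0$, then \eqref{eq:e} gives $n(Z)\geq Q(m)$, so an exact move is possible. By Lemma \ref{lem:moves}, we may repeat exact moves until $m_0-b\leq m<m_0$. At that stage, \eqref{eq:beta1} and \eqref{eq:free} give $n(Z)\geq h^0(V(m))$. Lemma \ref{lem:simple} then shows that $h^0(Z,m)=0$.

(2) Make exact moves for as long as there are enough free points. Every pair obtained satisfies $P(m)\geq\chi(Z,m)\geq\beta$, so $m\geq m_0+(k+1)b$ by \eqref{eq:beta2}. The process therefore stops at a pair with $m\geq m_0+(k+1)b$ and $n(Z)<q+h$.

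We now make $k+1$ plain moves, each with $q'$ as large as possible. The first leaves fewer than $\alpha'$ free points. The second leaves none, because $q\geq\alpha'$ at every stage. The remaining $k-1$ moves make all the conditions vacuous. The empty configuration has $h^1=0$ by \eqref{eq:a}, and we conclude by Lemma \ref{lem:moves}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:interp}]
Choose $m_1\geq m_0+kb$ such that, for all $m\geq m_1-kb$,
\begin{equation}\label{eq:m1}
P(m)\geq\beta+(k+\ell)Q(m),\qquad \epsilon\,Q(m)\geq3\beta,\qquad Q(m)\geq2\beta\ell_0+\alpha'.
\end{equation}
Let $m\geq m_1$, let $Z$ consist of $N$ free points, and put $\chi=\chi(Z,m)$. The pair $(Z,m)$ is admissible and $h^2(Z,m)=0$. We must show that $h^0(Z,m)\leq\max\{0,\chi\}$. By Proposition \ref{prop:coarse}, we may assume that $|\chi|<\beta$.

By \eqref{eq:lengths} and the first inequality in \eqref{eq:m1}, we can make $k-1$ exact moves. Let $(Z',m')$ be the result. The first move places $q$ points of type $(0,k)$ on $C$, and $q\geq2\beta$ by the third inequality in \eqref{eq:m1}. In $Z'$, these points have type $(k-1,k)$, so they carry simple conditions. Let $Y$ be obtained from $Z'$ by removing $2\beta$ of them.

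The pair $(Y,m')$ is admissible and $\chi(Y,m')=\chi+2\beta>\beta$. By Proposition \ref{prop:coarse}(2),
\[
h^0(Y,m')=\chi+2\beta.
\]
The pair $(\Res Y,m'-b)$ is also admissible, since it results from a plain move with $q'=0$. By the second inequality in \eqref{eq:m1},
\[
\chi(\Res Y,m'-b)=\chi+2\beta-\big(Q(m')-t(Y)\big)\leq\chi+2\beta-\epsilon\,Q(m').
\]
Increasing $m_1$ so that $\epsilon\,Q(m')\geq4\beta$, we see that this is at most $-\beta$. Proposition \ref{prop:coarse}(1) gives $h^0(\Res Y,m'-b)=0$.

By \eqref{eq:horace}, restriction to $C$ is therefore injective on $H^0(\VV_Y(m'))$. We put back the $2\beta$ general simple conditions on $C$. Lemmas \ref{lem:simple} and \ref{lem:moves} give
\[
h^0(Z,m)\leq h^0(Z',m')=\max\{0,\chi\}.\qedhere
\]
\end{proof}

\section{Degeneration by the principal $\SL_2$}\label{sec:degeneration}

In this section, we show that for a suitable choice of the $e_a$ and $d_a$, the sheaves of Theorem \ref{thm:interp} are limits of Schur functors of stable bundles.

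\subsection{The multiplicities}
Let $u,v$ be a basis of $\C^2$, and identify $\C^r$ with $\Sym^{r-1}\C^2$. Fix an $\SL_2$-equivariant decomposition
\begin{equation}\label{eq:plethysm}
W=\Sl(\Sym^{r-1}\C^2)\cong\bigoplus_j\Sym^{k_j}\C^2.
\end{equation}
As the basis $e_a$ we take the monomials $u^iv^{k_j-i}$ in the summands. To such a monomial we assign the multiplicity $d_a=i$.

\begin{Lem}\label{lem:principal}
After reordering, these multiplicities satisfy \eqref{eq:d}, with $k=\sum_i\lambda_i(r+1-2i)$.
\end{Lem}

\begin{proof}
The diagonal torus of $\SL_2$ acts on $\C^r$ with weights $r-1,r-3,\dots,1-r$. Hence it has weight $k$ on the highest weight line of $W$, and weight $2$ on each simple root. Every other weight of $W$ is obtained from $\lambda$ by subtracting simple roots. It follows that exactly one $k_j$ equals $k$ and that all the others are smaller. Finally, $k\geq1$ because $\lambda_1>\lambda_r$.
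\end{proof}

\subsection{The local model}
Let $U$ be an affine neighborhood of $p\in X$ on which the ideal $I$ of $p$ is generated by two functions $x,y$. On $U\times\Spec\C[t]$, define
\[
\RR=\operatorname{coker}\Big(\OO\xrightarrow{(x,y,t)}\OO^3\Big).
\]
Away from $(p,0)$, this is a bundle of rank two with trivial determinant. Its restriction to $t=0$ is $Iu\oplus\OO_Uv\subset\OO_U\otimes\C^2$.

\begin{Lem}\label{lem:local}
For every $n\geq0$, the sheaf $\Sym^n\RR$ is reflexive and flat over $\C[t]$, and its restriction to $t=0$ is $\bigoplus_{i=0}^nI^i\,u^iv^{n-i}$. Moreover,
\[
\big(\Sl(\Sym^{r-1}\RR)\big)^{\vee\vee}\cong\bigoplus_j\Sym^{k_j}\RR.
\]
\end{Lem}

\begin{proof}
The case $n=0$ is trivial. For $n\geq1$, multiplication by the vector $(x,y,t)$ gives a resolution
\[
0\to\Sym^{n-1}\OO^3\to\Sym^n\OO^3\to\Sym^n\RR\to0.
\]
The first map is injective on every fiber over the $t$-line, which proves flatness. The resolution also shows that $\Sym^n\RR$ has depth at least two at $(p,0)$. It is locally free elsewhere, so it is reflexive. Since $x,y$ is a regular sequence, $\Sym^iI=I^i$, which gives the restriction to $t=0$.

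Away from $(p,0)$, the bundle $\RR$ has structure group $\SL_2$, so \eqref{eq:plethysm} gives the last isomorphism there. It extends over $(p,0)$ because both sides are reflexive.
\end{proof}

\subsection{Smoothing}
Set $\kappa=\binom{r+1}{3}$. This is the colength of $\bigoplus_{i=0}^{r-1}I^i$ in $\OO_U^r$.

\begin{Prop}\label{prop:smoothing}
Let $F$ be a $\mu_H$-stable bundle of rank $r$ and determinant $D$ with $H^2(X,\End_0F)=0$. Let $\VV\subset\Sl F\otimes L$ be defined by the full conditions at $N$ distinct framed points, with the multiplicities of Lemma \ref{lem:principal}. Then there is a geometrically $\mu_H$-stable bundle $E$ on $X_{\C((t))}$, of determinant $D$ and second Chern class $c_2(F)+N\kappa$, such that
\[
h^i(\Sl E\otimes L(m))\leq h^i(\VV(m))\quad\text{for all $i$ and $m$.}
\]
\end{Prop}

\begin{proof}
Choose a finite affine cover of $X$ in which each marked point lies in exactly one open set and each open set contains at most one marked point. We may assume that on a set containing a marked point, the frame extends to a trivialization of $F$ and the local model is defined. On such a set, consider the family $\Sym^{r-1}\RR$. On the other sets, consider the constant family $F$.

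At $t=0$, the frames glue these families to a subsheaf $F'\subset F$ of colength $N\kappa$. Identify the determinant of each local family with $D$, extending the identification at $t=0$.

We extend the gluing one order at a time, preserving determinants. The intersections of distinct open sets are affine and contain no marked point, so the local families are locally free there. Hence gluing maps modulo $t^n$ lift to isomorphisms modulo $t^{n+1}$ that preserve determinants. The failure of the cocycle condition is a \v Cech $2$-cocycle with values in $\End_0F$. It is a coboundary by hypothesis, so the lifts can be corrected.

By Grothendieck's existence theorem, we obtain a coherent sheaf $\EE$ on $X\times\Spec\C[[t]]$. It is flat over $\C[[t]]$, has determinant $D$, and has central fiber $F'$. Its completion at each marked point is that of $\Sym^{r-1}\RR$, so $\EE$ is locally free away from the marked points of the central fiber. Let $E$ be its generic fiber. Then $E$ is locally free and $c_2(E)=c_2(F')=c_2(F)+N\kappa$. Since $F'$ is $\mu_H$-stable and geometric stability is open, $E$ is geometrically $\mu_H$-stable.

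The sheaf $\WW=(\Sl\EE)^{\vee\vee}\otimes L$ is torsion free, hence flat over $\C[[t]]$. Its generic fiber is $\Sl E\otimes L$. Its central fiber agrees with $\Sl F\otimes L$ away from the marked points. Reflexive hulls commute with completion, so Lemma \ref{lem:local} identifies the central fiber at a marked point with
\[
\bigoplus_j\bigoplus_{i=0}^{k_j}\mm_p^i\,u^iv^{k_j-i}=\bigoplus_a\mm_p^{d_a}e_a.
\]
On the punctured neighborhood, this identification is the one given by the frame and \eqref{eq:plethysm}. Thus the central fiber of $\WW$ is $\VV$, and the inequalities follow from semicontinuity.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

In this section, we combine the degeneration with the interpolation theorem. For $c\gg0$, let $M^\circ\subset M_H(r,D,c)$ be the irreducible open set of $\mu_H$-stable bundles. Write $h^i_c(m)$ for the generic value of $h^i(\Sl E\otimes L(m))$ on $M^\circ$.

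\begin{Prop}\label{prop:half}
For every sufficiently large $m_1$, there is an integer $c_0$ such that the following hold for $c\geq c_0$.
\begin{enumerate}
\item If $m<m_1$, then $h^0_c(m)=0$.
\item If $m\geq m_1$, then $h^2_c(m)=0$ and $h^0_c(m)\,h^1_c(m)=0$.
\end{enumerate}
\end{Prop}

\begin{proof}
By Theorem \ref{thm:moduli}, there are bundles $F_1,\dots,F_\kappa$ satisfying the hypotheses of Proposition \ref{prop:smoothing} whose second Chern classes represent all residues modulo $\kappa$. By Lemma \ref{lem:principal}, Theorem \ref{thm:interp} applies to each $\Sl F_j\otimes L$. Let $m_1$ be large enough for all of them.

Given $c\gg0$, write $c=c_2(F_j)+N\kappa$. Let $\VV\subset\Sl F_j\otimes L$ be defined by $N$ general framed points. The bundle of Proposition \ref{prop:smoothing} defines a point of $M^\circ$ over $\C((t))$. Since $M^\circ$ is irreducible, semicontinuity gives
\[
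h^i_c(m)\leq h^i(\VV(m)).
\]
Part (2) now follows from Theorem \ref{thm:interp}.

The numbers $h^0(\Sl F_j\otimes L(m))$ with $m<m_1$ are bounded, because they vanish for $m\ll0$. If $c$ is large, then $N$ exceeds all of them. Part (1) follows from Lemma \ref{lem:simple}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\lambda'_i=\lambda_1-\lambda_{r+1-i}$ and $L'=D^{-\lambda_1}\otimes L^{-1}\otimes K_X$. By Serre duality,
\[
H^i(X,\Sl E\otimes L(m))^*\cong H^{2-i}(X,\mathbb S_{\lambda'}E\otimes L'(-m)).
\]
Apply Proposition \ref{prop:half} to $(\lambda,L)$ and to $(\lambda',L')$ with the same $m_1\geq1$. For $c\gg0$, we obtain the following.
\begin{enumerate}
\item If $m\geq m_1$, then $h^2_c(m)=0$ and $h^0_c(m)\,h^1_c(m)=0$.
\item If $|m|<m_1$, then $h^0_c(m)=h^2_c(m)=0$.
\item If $m\leq-m_1$, then $h^0_c(m)=0$ and $h^1_c(m)\,h^2_c(m)=0$.
\end{enumerate}
This proves the theorem for each $m$ separately.

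For fixed $c$, the bundles in $M^\circ$ form a bounded family. By Serre vanishing and duality, the conclusion holds on all of $M^\circ$ for all but finitely many $m$. Hence it holds for all $m$ on a single dense open subset.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:proj}]
We use the convention $\pi_*\OO_{\PP(F)}(n)=\Sym^nF$. Take $W=\Sym^n\C^r$, with basis the monomials of degree $n$ in $z_1,\dots,z_r$. To a monomial of degree $i$ in $z_2,\dots,z_r$, assign the multiplicity $\max\{0,k-i\}$. The maximum $k$ is attained only by $z_1^n$, so \eqref{eq:d} holds.

A framed point $(p,f)$ determines the point $[1:0:\dots:0]$ in the fiber of $\PP(F)$ over $p$. A general framed point determines a general point of $\PP(F)$, and the full condition says exactly that a section vanishes to order at least $k$ there. Since $k\leq n+1$, this condition has colength $\binom{k+r}{r+1}$. The result follows from Theorem \ref{thm:interp} and Serre vanishing.
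\end{proof}

\end{document}
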